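\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[reqno,tbtags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\begin{document}
\title{Neumann eigenvalues of non-obtuse triangles:\\
monotonicity in the angles and a sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, among non-obtuse triangles of given diameter, the first
positive Neumann eigenvalue increases strictly with the smallest angle and
with the largest angle. The case of right triangles strengthens the
monotonicity of the symmetric branch of isosceles triangles, conjectured by
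Laugesen and Siudeja and proved by Dai, Sun and Zhang. With the equal sides
fixed, that branch increases up to apex angle $\pi/2$, and this range is
optimal. The proof combines a slice identity with a parity decomposition of
the eigenfunction of a scalene triangle. The slice identity also gives
$\mu_2D^2>j_{1,1}^2\bigl(1+a^2/(6D^2)\bigr)$ for every triangle with
diameter $D$ and shortest side $a$. The constant $1/6$ is best possible.
\end{abstract}

\medskip
\noindent\textit{Keywords.} Neumann eigenvalue; Non-obtuse triangle;
Monotonicity; Poincar\'e inequality
\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification.} 35P15; 35J25; 58J50

\section{Introduction and main results}

This paper concerns the dependence of the first positive Neumann eigenvalue
of a triangle on its angles. Let $T$ have angles $\alpha\le\beta\le\gamma$
at the vertices $A,B,C$, shortest side $a=|BC|$ and diameter $D=|AB|$. Write
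$0=\mu_1<\mu_2\le\cdots$ for its Neumann eigenvalues. The quantity
\[
F(T)=\mu_2(T)D^2
\]
depends only on the angles. Laugesen and Siudeja~\cite{LSmin} proved the
sharp bound $F(T)>j_{1,1}^2$, where $j_{1,1}=3.8317\ldots$ is the first
positive zero of the Bessel function $J_1$.

Let $T_\theta$ be the isosceles triangle with apex angle $\theta$ and equal
sides of length one. Let $\mu_S(T_\theta)$ be its first positive eigenvalue
with an eigenfunction symmetric about the axis. Dai, Sun and
Zhang~\cite[Theorem 1.1]{DSZ} recently proved Conjecture 6.41
of~\cite{LSchapter}. They showed that $\mu_S(T_\theta)D^2$ increases with
$\theta$, and that the corresponding antisymmetric quantity decreases up to
$\theta=\pi/3$ and increases afterwards. The main part of their proof
concerns $\mu_S$ for $\theta<\pi/3$, where $D=1$. Beyond $\pi/3$ the base is
the diameter, and monotonicity follows by stretching. We establish
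monotonicity on the whole two-parameter family of non-obtuse triangles.

\begin{theorem}\label{thm:main}
Let $T$ be a triangle with $\gamma\le\pi/2$, and let $T'$ be any triangle,
with angles $\alpha'\le\beta'\le\gamma'$. If $\alpha'\ge\alpha$ and
$\gamma'\ge\gamma$, then
\[
F(T')\ge F(T),
\]
with equality only when $T'$ is similar to $T$.
\end{theorem}

In particular, fix the longest side of a non-obtuse triangle and move the
opposite vertex along the circumcircle towards the symmetric position.
Then $\mu_2$ increases strictly. Now $\mu_S(T_\theta)$ is the first positive
eigenvalue of half of $T_\theta$, a right triangle with unit hypotenuse and
acute angles $\theta/2$ and $(\pi-\theta)/2$. Hence the case
$\gamma=\gamma'=\pi/2$ reads as follows.

\begin{corollary}\label{cor:iso}
The function $\theta\mapsto\mu_S(T_\theta)$ is strictly increasing on
$(0,\pi/2]$ and strictly decreasing on $[\pi/2,\pi)$. Its maximum is
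$2\pi^2$.
\end{corollary}

For $\theta\le\pi/3$ this is the monotonicity proved in~\cite{DSZ}. On
$(\pi/3,\pi/2]$ it is stronger, because the increasing factor $D^2$ has been
removed. The triangle $T'$ in Theorem~\ref{thm:main} may be obtuse. We
expect that $T$ may be obtuse as well, but we have not proved this.

The new difficulty is that the derivative of $F$ along the circumcircle
vanishes when $\alpha=\beta<\gamma$. Estimates with a fixed error therefore
cannot determine its sign near these triangles, whose eigenfunctions are in
general not explicit. We split the eigenfunction of a scalene triangle into
even and odd parts under the affine map that exchanges $A$ and $B$. This
bounds the derivative from below in terms of the distance from $\mu_2$ to
the two parity spectra of an isosceles problem, and the bound vanishes to
the correct order. When the side $BC$ is short enough, we use averages over
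slices parallel to it instead.

Slice averaging in this problem, and the differentiation of the eigenvalue
through its minimizers, come from~\cite{DSZ}. We use an exact slice
identity valid for scalene triangles, together with separate Poincar\'e
constants for the even and odd parts of each slice. Stretching, and the use
of unknown eigenfunctions as trial functions, come from~\cite{LSmin}. The
parity argument is a form of the classical two-block reduction in
perturbation theory. Among related results, Gui, Hu, Li and
Zhang~\cite{GHLZ} prove an area-normalized monotonicity for the
antisymmetric branch, a branch about which we claim nothing new. Seto, Wei
and Xia~\cite{SWX} extend the bound $F>j_{1,1}^2$ to space forms and prove
monotonicity for a family of spherical isosceles triangles. Dai and
Sun~\cite{DS} obtain sharp upper bounds for means of $\mu_2$ and $\mu_3$.
These results do not compare the first positive eigenvalues of two scalene
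triangles.

The slice identity has a second consequence. By \cite[Theorem 1.2]{DSZ},
\begin{equation}\label{eq:expansion}
F(T_\theta)=j_{1,1}^2\Bigl(1+\frac{\theta^2}{6}\Bigr)+O(\theta^4)
\qquad\text{as }\theta\downarrow0.
\end{equation}
We show that this correction, expressed through the shortest side, is a
lower bound for all triangles, including obtuse ones.

\begin{theorem}\label{thm:remainder}
Every triangle satisfies
\[
\mu_2(T)D^2>j_{1,1}^2\Bigl(1+\frac{a^2}{6D^2}\Bigr).
\]
The constant $1/6$ cannot be increased.
\end{theorem}

Section~\ref{sec:reference} transfers the problem to one reference triangle
and computes the derivative of $F$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main} and Theorem~\ref{thm:remainder} in
Section~\ref{sec:remainder}. Appendix~\ref{app:data} records the explicit
spectral data. No numerical eigenvalue computation is used, and terminating
decimals denote exact rational numbers.

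\section{Reduction to a reference triangle}\label{sec:reference}

Let $\Delta=\{(x,y):x>0,\ y>0,\ x+y<1\}$. Map $\Delta$ affinely onto $T$ so
that $(0,0)$, $(1,0)$, $(0,1)$ go to $C$, $B$, $A$. For real
$v\in H^1(\Delta)$ put $M(v)=\int_\Delta v^2$ and
\[
E_a(v)=\frac1{\pi^2}\int_\Delta v_x^2,\qquad
E_b(v)=\frac1{\pi^2}\int_\Delta v_y^2,\qquad
E_c(v)=\frac1{\pi^2}\int_\Delta(v_x-v_y)^2.
\]
A quadratic form and its symmetric bilinear form are denoted by the same
letter. If $v$ is the pullback of $u\in H^1(T)$, the cotangent formula gives
\[
\int_T|\nabla u|^2
=\pi^2\bigl(\cot\alpha\,E_a(v)+\cot\beta\,E_b(v)+\cot\gamma\,E_c(v)\bigr),
\qquad
\int_Tu^2=\frac{D^2M(v)}{\cot\alpha+\cot\beta}.
\]
Define $\ell>0$, $\delta$ and $\omega$ by
\[
\cot\alpha=\ell(1+\delta),\qquad \cot\beta=\ell(1-\delta),\qquad
\cot\gamma=\ell\omega.
\]
The pairwise products of the three cotangents sum to one, so
$\ell^{-2}=\sigma:=1-\delta^2+2\omega$. Non-obtuse triangles correspond to
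$0\le\delta<1$ and $0\le\omega\le1-\delta$. The foot of the altitude from
$C$ lies at distance $(1-\delta)D/2$ from $B$.

Set
\[
\cA_\omega=E_a+E_b+\omega E_c,\qquad \cB=E_a-E_b,
\]
and let $h$ be the minimum of $\cA_\omega(v)+\delta\cB(v)$ over the
functions with $\int_\Delta v=0$ and $M(v)=1$. Then
\begin{equation}\label{eq:scale}
F(T)=2\pi^2\ell^2h=\frac{2\pi^2h}{\sigma}.
\end{equation}
For a minimizer $v$ we write $e_a,e_b,e_c$ for $E_a(v),E_b(v),E_c(v)$.

Fix $\gamma\in(\pi/3,\pi/2]$ and regard $F$ as a function of $\alpha$, with
$\beta=\pi-\gamma-\alpha$. The interior of the range of $\alpha$ is
$\pi-2\gamma<\alpha<(\pi-\gamma)/2$, and there
\begin{equation}\label{eq:range}
0<\delta<1,\qquad 0\le\omega<1-\delta.
\end{equation}
The coefficients of the Rayleigh quotient are smooth in $\alpha$, so $F$ is
locally Lipschitz. The quotient of a fixed minimizer touches $F$ from above.
Hence the two have the same derivative wherever $F$ is differentiable:
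\begin{equation}\label{eq:derivative}
F'=2\pi^2\ell\left(\frac{e_b}{\sin^2\beta}-\frac{e_a}{\sin^2\alpha}
-(\cot\alpha-\cot\beta)\,\ell h\right).
\end{equation}
Since $\sin^{-2}\alpha=2\ell^2(1+\delta+\omega)$ and
$\sin^{-2}\beta=2\ell^2(1-\delta+\omega)$, the right side of
\eqref{eq:derivative} equals $4\pi^2\ell^3K$, where
\begin{equation}\label{eq:K}
K=(1+\omega)(e_b-e_a)-\delta(h+e_a+e_b).
\end{equation}

We also need the stretching principle used in~\cite{LSmin}:
\begin{equation}\label{eq:stretch}
\text{raising $C$ perpendicularly to $AB$ strictly decreases $\mu_2$.}
\end{equation}
Indeed, transplant an eigenfunction to the taller triangle. It still has
mean zero. Relative to its mass, its energy parallel to $AB$ is unchanged
and its perpendicular energy is reduced. The perpendicular energy is not
zero, because a function of the coordinate along $AB$ alone that satisfies
the Neumann condition on $AC$ and $BC$ is constant.

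\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We show that $K>0$ for every minimizer throughout \eqref{eq:range}. We first
give two sufficient conditions, and then check that one of them always
holds.

\subsection{Two criteria for a positive derivative}

For the first criterion, scale $T$ so that the altitude from $A$ has length
one, and write
\begin{equation}\label{eq:coordinates}
T=\{(x,r):0<r<1,\ -\tau_0r<x<\tau r\},\qquad
\tau_0=\cot\gamma,\quad\tau=\cot\beta.
\end{equation}
Then $0\le\tau_0\le\tau$ and $a=\tau_0+\tau$. A bar denotes the average over
a slice on which $r$ is constant, and $\norm{\cdot}$ is the norm of
$L^2(T)$. For an eigenfunction $u$ with eigenvalue $\mu=\mu_2(T)$, put
\[
f=u_r,\qquad g=u_x,\qquad \phi=\bar u,\qquad w=u-\phi,\qquad
I=\int_T\frac xr\,\bar f g.
\]
Differentiating $\phi(r)=a^{-1}\int_{-\tau_0}^{\tau}u(sr,r)\dd s$ gives
$\phi'=\bar f+\overline{xg/r}$. Since $x/r$ is bounded, averaging is a
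bounded operator on $H^1(T)$, and this formula extends from smooth functions
by density. Test the eigenvalue equation with $\phi$, and subtract the
result from $\norm f^2+\norm g^2=\mu\norm u^2$. This yields
\begin{equation}\label{eq:slice}
\norm{\bar f}^2+I=\mu\norm\phi^2,\qquad
\norm g^2+\norm{f-\bar f}^2=I+\mu\norm w^2.
\end{equation}

\begin{lemma}\label{lem:slice}
Assume \eqref{eq:range}. If $(1-\delta)h\le\frac37\sigma$, then $K>0$.
\end{lemma}

\begin{proof}
We first prove that $\norm g<\tau\norm f$. We have
$a\tau=aD\cos\beta=(1-\delta)D^2/2$. By \eqref{eq:scale}, the hypothesis
therefore says that
\[
\frac{\mu a^2}{\pi^2}\le\kappa:=\frac{3a}{7\tau}.
\]
Split $g=g_++g_-$ into its even and odd parts about the midpoint of each
slice. The odd part of $w$ has $x$-derivative $g_+$. The even part has
$x$-derivative $g_-$ and has mean zero on each half of the slice. Slices
have length at most $a$, so the one-dimensional Poincar\'e inequality gives
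\[
\mu\norm w^2\le\kappa\Bigl(\norm{g_+}^2+\frac14\norm{g_-}^2\Bigr)
=\kappa\norm g^2-\frac{3\kappa}4\norm{g_-}^2.
\]
On each slice, $x/r$ is the constant $\tau-a/2\ge0$ plus an odd function
with mean square $a^2/12$. Thus
\[
I\le\Bigl(\tau-\frac a2\Bigr)\norm f\norm g
+\frac a{\sqrt{12}}\norm f\norm{g_-}.
\]
Insert both bounds in the second identity of \eqref{eq:slice} and maximize
over $\norm{g_-}$:
\[
(1-\kappa)\norm g^2\le\Bigl(\tau-\frac a2\Bigr)\norm f\norm g
+\frac{a^2}{36\kappa}\norm f^2.
\]
Suppose that $\norm g\ge\tau\norm f$. Then $g\ne0$, and division by
$\norm g^2$ gives
\[
1-\frac{3a}{7\tau}\le1-\frac a{2\tau}+\frac{7a}{108\tau}.
\]
This is false, since $\frac37+\frac7{108}<\frac12$.

It remains to express $K$ through $f$ and $g$. Up to a common positive
factor, $e_a$, $e_b$ and $\ell h$ are $a^2\norm g^2$, $\norm{f-\tau_0g}^2$
and $a(\norm f^2+\norm g^2)$. Moreover,
\[
a\cot\alpha=1-\tau_0\tau>0,\qquad
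\frac{a^2}{\sin^2\alpha}=(1+\tau_0^2)(1+\tau^2),\qquad
\frac1{\sin^2\beta}=1+\tau^2.
\]
Substitution in \eqref{eq:derivative} shows that $K$ is a positive multiple
of
\[
a\tau\norm f^2-\tau_0(1+\tau^2)\int_Tfg-(1-\tau_0\tau)\norm g^2.
\]
By Cauchy--Schwarz and $\norm g<\tau\norm f$, this exceeds
\[
\tau\norm f^2\bigl(a-\tau_0(1+\tau^2)-\tau(1-\tau_0\tau)\bigr)=0.
\qedhere
\]
\end{proof}

For the second criterion we return to $\Delta$, and call a function even or
odd according to its parity under $(x,y)\mapsto(y,x)$. Functions of opposite
parity are orthogonal for $M$ and $\cA_\omega$. Functions of the same parity
are orthogonal for $\cB$. Let $h_-$ and $h_+$ be the minima of
$\cA_\omega/M$ over odd functions and over even functions of mean zero,
respectively.

The cases $\omega=0$ and $\omega=1$ are the right isosceles and the
equilateral triangle. Let $\varphi_\omega$ be an odd minimizer with
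$M(\varphi_\omega)=1$, and put $\lambda=8/\pi^2=0.81056\ldots$.
Appendix~\ref{app:data} gives the following facts.
\begin{itemize}
\item For $\omega=0$, the first two odd eigenvalues are $1$ and $5$, and
$h_+=2$. Also $\varphi_0=\sqrt2(\cos\pi y-\cos\pi x)$ and
$E_c(\varphi_0)=1+\lambda$.
\item For $\omega=1$, we have $h_-=h_+=8/3$, $E_c(\varphi_1)>1.57$ and
$\cA_0(\varphi_1)<1.094$.
\end{itemize}
Since $\cA_\omega=(1-\omega)\cA_0+\omega\cA_1$, for $0\le\omega\le1$ we have
\begin{equation}\label{eq:lower}
h_-\ge1+\frac53\omega,\qquad h_+\ge2+\frac23\omega.
\end{equation}
The trial functions $\varphi_0$ and $\varphi_1$ give
\begin{equation}\label{eq:upper}
h_-\le1+1.82\,\omega,\qquad h_-\le\frac83-1.57(1-\omega).
\end{equation}
In particular,
\begin{equation}\label{eq:split}
h_+-h_-\ge0.9(1-\omega).
\end{equation}
We next estimate how far the coupling $\delta\cB$ lowers the eigenvalue.

\begin{lemma}\label{lem:gap}
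Assume \eqref{eq:range}, and put
\[
G=h_--h,\qquad Q=1+(1-\lambda)\omega-(1-\lambda^2)h,\qquad
k=1.25+0.55\,\omega.
\]
Then $G>0$, $Q>0$, and
\begin{equation}\label{eq:gap}
GQ\ge0.976\,\delta^2,\qquad G\ge k\min\{\delta,0.53\}^2.
\end{equation}
\end{lemma}

\begin{proof}
Minimality gives $\cA_\omega(\varphi_\omega)\le\cA_\omega(\varphi_1)$ and
$\cA_1(\varphi_\omega)\ge\cA_1(\varphi_1)$. Since $0\le\omega<1$, it follows
that $\cA_0(\varphi_\omega)\le\cA_0(\varphi_1)<1.094$. Let
$c_0=M(\varphi_\omega,\varphi_0)$. The odd spectrum of $\cA_0$ gives
$\cA_0(\varphi_\omega)\ge c_0^2+5(1-c_0^2)$, and so $c_0^2>0.976$.

Consider the even function
\[
\psi=\sqrt2(\cos\pi x+\cos\pi y-\lambda).
\]
By Appendix~\ref{app:data}, it has mean zero and
$\cA_\omega(\psi)-hM(\psi)=Q$. Its gradient is
$(-\partial_x\varphi_0,\partial_y\varphi_0)$, so
\[
\cB(\varphi_\omega,\psi)=-\cA_0(\varphi_\omega,\varphi_0)=-c_0.
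\]
The form $\cA_\omega+\delta\cB-hM$ is nonnegative on functions of mean zero.
Its matrix on the pair $\varphi_\omega,\psi$ is
\[
\begin{pmatrix}G&-\delta c_0\\-\delta c_0&Q\end{pmatrix}.
\]
Hence $G,Q\ge0$ and $GQ\ge c_0^2\delta^2\ge0.976\,\delta^2>0$.

For the second inequality, substitute $h=h_--G$ in $Q$ and use
\eqref{eq:lower}:
\[
Q\le0.658-0.38\,\omega+0.343\,G.
\]
Let $d=\min\{\delta,0.53\}^2\le0.2809$. If $G<kd$, then
$Q\le0.779-0.327\,\omega$, and therefore
\[
GQ<kd\,(0.779-0.327\,\omega)
=d\,(0.97375+0.0197\,\omega-0.17985\,\omega^2)<0.975\,\delta^2.
\]
This contradicts the first inequality.
\end{proof}

The following lemma converts this information about eigenvalues into
information about the derivative. Note that $h_+-h\ge G>0$ by
\eqref{eq:split}.

\begin{lemma}\label{lem:parity}
Assume \eqref{eq:range}. Then $K>0$ provided that
\begin{equation}\label{eq:criterion}
h\delta^2\Bigl(\frac1G+\frac1{h_+-h}\Bigr)
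<R:=\frac{2\bigl((1+\omega)(2+\omega)-2\delta^2+\delta\omega\bigr)}{4+\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Write the minimizer as $v=v_++v_-$, with $v_+$ even and $v_-$ odd. Both
parts have mean zero. Testing the eigenvalue equation with each of them
gives
\[
\cA_\omega(v_-)-hM(v_-)=\cA_\omega(v_+)-hM(v_+)=-\delta\cB(v_+,v_-)=:Z.
\]
Thus $Z\ge G\,M(v_-)$ and $Z\ge(h_+-h)M(v_+)$. Since $M(v_-)+M(v_+)=1$,
\[
Z\Bigl(\frac1G+\frac1{h_+-h}\Bigr)\ge1.
\]
Together with \eqref{eq:criterion}, this gives $RZ>h\delta^2$. Also
$\cB(v)=2\cB(v_+,v_-)$, so
\[
e_b-e_a=\frac{2Z}{\delta}.
\]

The map $(x,y)\mapsto(1-x-y,y)$ preserves $\Delta$, the mean, $M$ and
$E_a$, and it exchanges $E_b$ and $E_c$. Using the transformed minimizer as
a trial function gives $(1-\delta-\omega)(e_c-e_b)\ge0$. Hence $e_c\ge e_b$,
and $h\ge(1+\delta)e_a+(1-\delta+\omega)e_b$. Equivalently,
\[
(2+\omega)(e_a+e_b)\le2h+(2\delta-\omega)(e_b-e_a).
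\]
Inserting this in \eqref{eq:K}, we obtain
\begin{align*}
(2+\omega)K
&\ge\bigl((1+\omega)(2+\omega)-2\delta^2+\delta\omega\bigr)(e_b-e_a)
-(4+\omega)\delta h\\
&=\frac{4+\omega}{\delta}\,(RZ-h\delta^2)>0.\qedhere
\end{align*}
\end{proof}

\subsection{Covering the parameter range}

Lemma~\ref{lem:slice} will apply for $\delta\ge0.53$ and
Lemma~\ref{lem:parity} for smaller $\delta$. The value $0.53$ is a
convenient choice and has no geometric meaning. We use $R$ in the form
\begin{equation}\label{eq:R}
R=1+\frac54\omega+\frac{3\omega^2}{4(4+\omega)}
-\frac{2\delta(2\delta-\omega)}{4+\omega}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--3 we assume \eqref{eq:range} and prove that $K>0$.

\textbf{Step 1: $\delta\ge0.53$.}
Lemma~\ref{lem:gap} gives $G\ge1.25\cdot0.2809>0.351$. By
\eqref{eq:upper}, $h\le0.649+1.82\,\omega$. Therefore
\[
(1-\delta)h\le\frac{0.649}{1.53}(1-\delta^2)+0.91\cdot0.47\cdot2\omega
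\le\frac37\sigma,
\]
because both coefficients are smaller than $0.428$. Lemma~\ref{lem:slice}
applies.

\textbf{Step 2: $\delta\le0.53$ and $\omega\le1/2$.}
Put
\[
\xi=k\delta^2,\qquad n=1+1.82\,\omega,\qquad m=2+0.66\,\omega,\qquad
\Gamma=m-n=1-1.16\,\omega>0.
\]
By \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:gap}, we have $G\ge\xi$,
$h\le n-\xi$ and $h_+-h\ge\xi+\Gamma$. Hence $k$ times the left side of
\eqref{eq:criterion} is at most
\[
(n-\xi)\Bigl(1+\frac{\xi}{\xi+\Gamma}\Bigr)=n-2\xi+\frac{m\xi}{\xi+\Gamma}.
\]
Since $\delta\ge\frac74\delta^2$ and $4+\omega\le\frac92$, formula
\eqref{eq:R} gives
\[
kR\ge k\Bigl(1+\frac54\omega+\frac16\omega^2\Bigr)-(1-\omega)\xi
\ge n+0.25+0.29\,\omega+0.89\,\omega^2-(1-\omega)\xi.
\]
Thus \eqref{eq:criterion} follows once we show that
\begin{equation}\label{eq:step2}
\frac{m\xi}{\xi+\Gamma}-(1+\omega)\xi<0.25+0.29\,\omega+0.89\,\omega^2.
\end{equation}
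By the arithmetic--geometric mean inequality, the left side satisfies
\[
m+(1+\omega)\Gamma-\frac{m\Gamma}{\xi+\Gamma}-(1+\omega)(\xi+\Gamma)
\le\Bigl(\sqrt m-\sqrt{(1+\omega)\Gamma}\Bigr)^2.
\]
For $0\le\omega\le1/2$, squaring shows that
\[
1-0.42\,\omega\le\sqrt{(1+\omega)\Gamma}\le1\le\sqrt m\le1.42+0.24\,\omega.
\]
So the left side of \eqref{eq:step2} is at most $(0.42+0.66\,\omega)^2$.
Subtracting this square from the right side leaves
\[
0.0736-0.2644\,\omega+0.4544\,\omega^2,
\]
which is positive because its discriminant is negative.
Lemma~\ref{lem:parity} applies.

\textbf{Step 3: $\omega\ge1/2$.}
Here $\delta<1-\omega\le1/2$. We have $Q\le1+0.19\,\omega-0.342\,h$. Use the
first inequality in \eqref{eq:gap} and maximize a quadratic in $h$:
\[
\frac{h\delta^2}G\le\frac{hQ}{0.976}
\le\frac{(1+0.19\,\omega)^2}{4\cdot0.342\cdot0.976}
\le0.75+0.315\,\omega.
\]
Next, \eqref{eq:split} and \eqref{eq:gap} give
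$h_+-h\ge0.9\,\delta+1.5\,\delta^2$, while \eqref{eq:upper} gives
$h\le1.1+1.57\,\omega$. Consequently,
\[
\frac{h\delta^2}{h_+-h}\le\frac{h\delta}{0.9+1.5\,\delta}
\le\frac{10}{33}(1.1+1.57\,\omega).
\]
The left side of \eqref{eq:criterion} is therefore at most
$1.09+0.8\,\omega$. Since $\delta(2\delta-\omega)\le1/4$, formula
\eqref{eq:R} gives
\[
R\ge\frac89+\frac54\omega>1.09+0.8\,\omega
\qquad\text{for }\omega\ge\frac12.
\]
Lemma~\ref{lem:parity} applies again.

\textbf{Step 4: comparison of $T$ and $T'$.}
By Steps 1--3 and \eqref{eq:derivative}, $F'>0$ almost everywhere. As $F$ is
locally Lipschitz, it is strictly increasing in $\alpha$ for each fixed
$\gamma\in(\pi/3,\pi/2]$, including at the nondegenerate endpoints of the
range. If $\gamma=\pi/3$, the hypothesis $\alpha'\ge\alpha$ forces $T'$ to
be equilateral, and there is nothing to prove.

Place $T$ and $T'$ in the upper half-plane, with common longest side from
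$A=(0,0)$ to $B=(1,0)$ and with their smallest angles at $A$. The third
vertex $C$ of $T$ has abscissa $p=\cot\alpha/(\cot\alpha+\cot\beta)$. Since
$\alpha'\ge\alpha$ and $\beta'\le\beta$, the third vertex $C'$ of $T'$ has
abscissa $p'\in[1/2,p]$.

Move $C$ along the circumcircle of $T$, increasing the angle at $A$, until
it reaches the point $C''$ with abscissa $p'$. The triangle $T''=ABC''$ has
largest angle $\gamma$. Hence $F(T'')\ge F(T)$, with strict inequality
unless $C''=C$. Since $\gamma'\ge\gamma$, the point $C'$ equals $C''$ or
lies vertically below it. By \eqref{eq:stretch}, $F(T')\ge F(T'')$, with
strict inequality unless $C'=C''$. This proves the theorem.
\end{proof}

\section{A sharp remainder in the Poincar\'e inequality}\label{sec:remainder}

To prove Theorem~\ref{thm:remainder}, we compare the slice remainder $w$
with a quadratic profile. This profile is the corrector used for the
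upper bound in \cite[Section 4]{DSZ}. Here it is built from the true
eigenfunction and gives a lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Write $j=j_{1,1}$ and normalize $D=1$. Raise $C$ perpendicularly to $AB$
until $|AC|=1$. This keeps the diameter fixed and does not decrease $a$. By
\eqref{eq:stretch}, it does not increase $\mu_2$. The abscissa of $C$ is at
least $1/2$, so the resulting triangle is $T_\theta$ with $\theta\le\pi/3$.
It is enough to treat these triangles.

For them $\mu_2=\mu_S$, by \cite[Theorem 3.1 and Section 4]{LSmin}. Put
$t=\tan^2(\theta/2)\le1/3$, so that the base of $T_\theta$ has squared
length $4t/(1+t)$. Half of $T_\theta$, after scaling, is the triangle
\eqref{eq:coordinates} with $\tau_0=0$ and $\tau=\sqrt t$. Its first
positive eigenvalue is $\mu=\mu_S(T_\theta)/(1+t)$. We must show that
\begin{equation}\label{eq:goal}
\mu>j^2\,\frac{1+5t/3}{(1+t)^2}.
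\end{equation}
Suppose that \eqref{eq:goal} fails. Then $\mu\le j^2$, and
$\mu t/\pi^2\le j^2/(3\pi^2)<1/2$. Hence every function $z$ with mean zero
on each slice satisfies
\begin{equation}\label{eq:half}
2\mu\norm z^2\le\norm{z_x}^2.
\end{equation}

Keep the notation of \eqref{eq:slice}, and define
\[
\chi=\frac{\bar f}{2r}\Bigl(x^2-\frac{tr^2}3\Bigr).
\]
This function has mean zero on each slice, and $\chi_x=x\bar f/r$.
Integration over slices gives
\[
\int_Tg\chi_x=I,\qquad \norm{\chi_x}^2=\frac t3\norm{\bar f}^2,\qquad
\norm\chi^2=\frac{t^2}{45}\norm{r\bar f}^2.
\]
With $z=w-\chi$, the second identity in \eqref{eq:slice} implies
\[
\norm{z_x}^2=\norm g^2-2I+\norm{\chi_x}^2
\le2\mu\norm z^2+2\mu\norm\chi^2-I+\norm{\chi_x}^2.
\]
By \eqref{eq:half}, $I\le\norm{\chi_x}^2+2\mu\norm\chi^2$. The first
identity in \eqref{eq:slice} now gives
\begin{equation}\label{eq:reduced}
\mu\norm\phi^2\le\Bigl(1+\frac t3\Bigr)\norm{\bar f}^2
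+\frac{2\mu t^2}{45}\norm{r\bar f}^2.
\end{equation}

Test the eigenvalue equation with functions of $r$ alone. This shows that
$\Psi=r\bar f$ satisfies $\Psi'=-\mu r\phi$ and $\Psi(0)=\Psi(1)=0$. For
functions vanishing at both endpoints,
\[
\int_0^1\frac{\Psi'^2}r\dd r\ge j^2\int_0^1\frac{\Psi^2}r\dd r,\qquad
\int_0^1\frac{\Psi'^2}r\dd r\ge4\pi^2\int_0^1r\Psi^2\dd r.
\]
These are the Rayleigh inequalities for two Sturm--Liouville problems whose
positive ground states are $rJ_1(jr)$ and $\sin(\pi r^2)$. They give
\[
\norm{\bar f}^2\le\frac{\mu^2}{j^2}\norm\phi^2,\qquad
\norm{r\bar f}^2\le\frac{\mu^2}{4\pi^2}\norm\phi^2.
\]
We have $\phi\ne0$. Otherwise $\bar f=0$ and $I=0$, and then
\eqref{eq:slice} and \eqref{eq:half} force $u=w=0$. So we may divide
\eqref{eq:reduced} by $\mu\norm\phi^2$. Using the failure of
\eqref{eq:goal}, we find
\[
1\le\frac\mu{j^2}\Bigl(1+\frac t3\Bigr)+\frac{\mu^2t^2}{90\pi^2}
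\le1-\frac{4t^2}{9(1+t)^2}+\frac{j^4t^2}{90\pi^2}.
\]
For $t\le1/3$ we have $4/(9(1+t)^2)\ge1/4$. On the other hand, $j^2<14.7$
and $\pi^2>9.86$ give $j^4/(90\pi^2)<1/4$. This contradiction proves
\eqref{eq:goal}.

Finally, $T_\theta$ has $a/D=\theta+O(\theta^3)$ as $\theta\downarrow0$. By
\eqref{eq:expansion}, no constant larger than $1/6$ is possible.
\end{proof}

\appendix
\section{Data for the two explicit triangles}\label{app:data}

Even reflection across $x+y=1$ identifies the Neumann eigenfunctions of
$\Delta$ with the Neumann eigenfunctions of the unit square that are
symmetric about this diagonal. An orthogonal basis is therefore
\[
\cos m\pi x\cos n\pi y+(-1)^{m+n}\cos n\pi x\cos m\pi y,
\qquad m\ge n\ge0,
\]
with integers $m,n$. Such a function has eigenvalue $m^2+n^2$ for $\cA_0$
and parity $(-1)^{m+n}$. The odd eigenvalues begin with $1,5$, and the even
eigenvalues begin with $0,2$.

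Direct integration gives
\begin{gather*}
\int_\Delta\cos^2\pi x=\int_\Delta\sin^2\pi x=\frac14,\qquad
\int_\Delta\cos\pi x\cos\pi y=0,\\
\int_\Delta\cos\pi x=\int_\Delta\sin\pi x\sin\pi y=\frac2{\pi^2}.
\end{gather*}
It follows that $\int_\Delta\psi=0$ and
\begin{align*}
M(\varphi_0)&=1,&\cA_0(\varphi_0)&=1,&E_c(\varphi_0)&=1+\lambda,\\
M(\psi)&=1-\lambda^2,&\cA_0(\psi)&=1,&E_c(\psi)&=1-\lambda.
\end{align*}

For the equilateral triangle with unit sides we quote
\cite[Section 4]{LSmin}. Its first positive eigenvalue is $16\pi^2/9$, and
the eigenspace is spanned by one symmetric and one antisymmetric function.
The antisymmetric function has squared norm $3\sqrt3/8$. Its derivative
parallel to the base has squared norm $(32\pi^2+243)/(32\sqrt3)$. With
$\sigma=3$ in \eqref{eq:scale}, this gives $h_-=h_+=8/3$ at $\omega=1$, and
\[
E_c(\varphi_1)=\frac89+\frac{27}{4\pi^2}=1.5728\ldots,\qquad
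\cA_0(\varphi_1)=\frac{16}9-\frac{27}{4\pi^2}=1.0938\ldots.
\]

\end{document}
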